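\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\Tc}{T_{\rm cons}}
\newcommand{\Tm}{T_{\rm meet}}
\newcommand{\tm}{t_{\rm meet}}
\renewcommand\labelenumi{(\roman{enumi})}

\title{The Phase Diagram of the Classical Voter Model\\ on Evolving Scale-Free Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the classical voter model each agent copies a uniformly chosen neighbour at rate $1$. If the degrees of the network change in time, the dual walk is not reversible and its stationary distribution is unknown. We determine the consensus time of this model, with no logarithmic loss, on a rank one scale-free network whose vertices resample their edges at rate $\kappa=\Theta(N^{-\alpha})$.

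Let $N_*$ be the scale that Sood and Redner predicted for static networks, which is sublinear when the degrees have infinite variance. Consensus takes time of order $N_*+\kappa^{-1}\log N$ if there is a giant component, and of order $N+N/\kappa$ if the network is subcritical. The rescaled consensus time converges to the absorption time of the Wright--Fisher diffusion, except precisely when there is a giant component and $\kappa^{-1}\log N$ dominates. For $\alpha<0$ we also find the leading constant.

\vspace{1em}
{\footnotesize\noindent\emph{Keywords:} consensus time; dynamic graph; non-reversible walk; Kingman coalescent.}
\end{abstract}

\section{Introduction}

The voter model \cite{CS,HL} describes a population that reaches agreement by imitation. On a network with unequal degrees it has two standard versions. In the \emph{symmetric} model every edge carries opinions at rate $1$ in each direction. In the \emph{classical} model every vertex copies a uniformly chosen neighbour at rate $1$. Only the classical model gives hubs more influence than other agents. Sood and Redner \cite{SR} predicted that its consensus time is of order $N$ times the squared first moment of the degrees divided by their second moment.

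On a static graph the classical model is analysed through the reversible measure of its dual walk, which is proportional to degree. This tool is lost when degrees change. Fernley \cite{F} studied the symmetric model on an evolving scale-free network, and for this reason placed asymmetric dynamics outside foreseeable future work. Here we treat the classical model on the same network.

Fix $\beta>0$ and $\gamma\in[0,1)$. For $x,y\in[N]=\{1,\dots,N\}$ put
\[
w_x=\sum_{z=1}^N\beta N^{2\gamma-1}x^{-\gamma}z^{-\gamma},\qquad W=\sum_xw_x,\qquad \pi_x=\frac{w_x}{W},\qquad p_{xy}=1-e^{-w_x\pi_y}.
\]
Since $w_x\pi_y=\beta N^{2\gamma-1}x^{-\gamma}y^{-\gamma}$, these are the edge probabilities of the simple Norros--Reittu graph \cite{NR} used in \cite{F}. The sum $\sum_yw_y\pi_y$ tends to $\beta/(1-2\gamma)$ if $\gamma<1/2$ and to infinity otherwise. The parameters are called \emph{subcritical} if $\beta+2\gamma<1$ and \emph{supercritical} if $\beta+2\gamma>1$.

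\begin{definition}[The evolving network \cite{JM,F}]
Each vertex \emph{updates} at the times of a Poisson process of rate $\kappa$. For $x\ne y$, the updates of $x$ and $y$ cut time into intervals. Each interval carries an independent Bernoulli$(p_{xy})$ \emph{edge variable}, which says whether $xy$ is an edge of $G_t$ during that interval. The process $(G_t)$ is stationary and reversible.
\end{definition}

\begin{definition}[The classical voter model]
Initial opinions are independent Bernoulli$(u)$ variables, where $u\in(0,1)$. Each vertex has a rate $1$ clock. When it rings, the vertex copies a uniformly chosen current neighbour, if it has one. The consensus time $\Tc$ is the first time at which all opinions agree.
\end{definition}

A \emph{walker} has a rate $1$ clock, and at each ring it jumps to a uniformly chosen current neighbour, if there is one. \emph{Independent} walkers are conditionally independent given the graph process. Let $\Tm$ be the meeting time of two independent walkers started uniformly, and let $\tm=\E\Tm$. Let $K_t$ count coalescing walkers at time $t$. Tracing opinions backwards and using reversibility of $(G_t)$ gives the usual duality.

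\begin{lemma}\label{duality}
With one walker initially at every vertex,
\[
\p(\Tc\le t)=\E\big[u^{K_t}+(1-u)^{K_t}\big].
\]
In particular $2u(1-u)\p(\Tm>t)\le\p(\Tc>t)\le\p(K_t>1)$.
\end{lemma}

Throughout, $1/\kappa=\Theta(N^\alpha)$ for a fixed $\alpha\in\mathbb R$. We recall the known result for comparison. None of its exponents depends on $\gamma$.

\begin{theorem}[\cite{F}]
For the symmetric model, the mean consensus time is $N$ up to polylogarithmic factors in the subcritical case with $\alpha\le0$ and in the supercritical case with $\alpha<1$. It is $\Theta(N^{1+\alpha})$ in the subcritical case with $\alpha>0$, and $\Theta(N^\alpha\log N)$ if $\alpha>1$ and $\beta\ge3$.
\end{theorem}

\section{Main results}

The Sood--Redner scale and its exponent are
\[
N_*:=\frac1{\sum_x\pi_x^2}\asymp
\begin{cases}N,&\gamma<1/2,\\ N/\log N,&\gamma=1/2,\\ N^{2-2\gamma},&\gamma>1/2,\end{cases}
\qquad\alpha_*:=\min(1,2-2\gamma).
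\]

\begin{theorem}\label{main}
The classical voter model on the evolving network has
\[
\E\Tc=
\begin{cases}
\Theta(N_*),&\alpha\le0,\ \text{any }\beta,\gamma,\\[3pt]
\Theta(N^{1+\alpha}),&\alpha>0,\ \beta+2\gamma<1,\\[3pt]
\Theta(N_*),&0<\alpha<\alpha_*,\ \beta+2\gamma>1,\\[3pt]
\Theta(N^\alpha\log N),&\alpha\ge\alpha_*,\ \beta+2\gamma>1.
\end{cases}
\]
\end{theorem}

\begin{proof}
Combine Lemma \ref{duality} with the results in the following table.
\begin{center}
\begin{tabular}{lcc}
\hline
Regime&Lower bound&Upper bound\\\hline
$\alpha\le0$&Proposition \ref{low-fast}&Proposition \ref{up-direct}\\
Subcritical, $\alpha>0$&Proposition \ref{low-sub}&Proposition \ref{up-direct}\\
Supercritical, $0<\alpha<\alpha_*$&Proposition \ref{low-super}&Proposition \ref{up-giant}\\
Supercritical, $\alpha\ge\alpha_*$&Proposition \ref{isolated}&Proposition \ref{up-giant}\\\hline
\end{tabular}
\end{center}
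\end{proof}

We call the first three cases the \emph{mean-field phase}. Put $t_N=N/\kappa$ in the second case and $t_N=N_*$ in the others.

Let $\mathsf K_s$ be the number of blocks of Kingman's coalescent \cite{K}, which starts from infinity and falls from $k$ to $k-1$ at rate $\binom k2$. Let $\tau_u$ be the absorption time of the Wright--Fisher diffusion $dZ=\sqrt{Z(1-Z)}\,dB$ from $Z_0=u$. It is classical that $\p(\tau_u\le s)=\E[u^{\mathsf K_s}+(1-u)^{\mathsf K_s}]$, see \cite{T}, and that $\E\tau_u=-2u\log u-2(1-u)\log(1-u)$.

\begin{theorem}\label{limit}
In the mean-field phase $\tm\asymp t_N$, and $K_{s\tm}\Rightarrow\mathsf K_s$ for each $s>0$ when every vertex is initially occupied. Moreover
\[
\frac{\Tc}{\tm}\Rightarrow\tau_u,\qquad\frac{\E\Tc}{\tm}\to\E\tau_u .
\]
In the fourth case of Theorem \ref{main}, no rescaling of $\Tc$ converges in law to $\tau_u$.
\end{theorem}

For fast updates the Sood--Redner formula is exact once it is corrected for the time that agents spend isolated.

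\begin{proposition}\label{constant}
Let $\alpha<0$ and $\rho_x=1-e^{-w_x}$. Then
\[
\E\Tc\sim\Big(u\log\frac1u+(1-u)\log\frac1{1-u}\Big)\frac{\big(\sum_xw_x/\rho_x\big)^2}{\sum_xw_x^2/\rho_x}.
\]
\end{proposition}

These two results are proved in Section \ref{sec-limit}.

\subsection{Discussion}

With a giant component, the Sood--Redner law holds at every speed from arbitrarily fast updating down to the threshold $\alpha_*$. For $\gamma>1/2$ both the consensus exponent and this threshold depend on the tail of the degree distribution. Beyond the threshold, the consensus time has the order of the longest initial period of isolation of an agent.

The main difficulty is in the lower bounds. For the symmetric model, Kac's formula gives a lower bound of order $N$ at once \cite{F}. In our model, changes of degree could in principle concentrate the law of a walker on few vertices, and we must rule this out without knowing its stationary distribution. We use a likelihood bound for fast updates, a Lyapunov function for subcritical graphs, and $L^q$ estimates in the presence of a giant.

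We do not treat the critical line when $\alpha>0$, and we do not identify the leading constant of $\tm$ when $\alpha\ge0$.

\begin{remark}[Related models]
On static graphs, mean-field limits were proved by Cox \cite{C}, Oliveira \cite{O} and Chen, Choi and Cox \cite{CCC}. Our deduction of Kingman's law from mixing follows the scheme of \cite{C,O}. Consensus orders for the classical model on static random networks appear in \cite{FO,FH,KPT}.

The closest dynamic result is that of Avena, Baldasso, Hazra, den Hollander and Quattropani \cite{ABHHQ}. They prove a diffusion limit for the opinion density on rewired regular graphs, with an explicit constant, and leave the convergence of the consensus time open. The general bounds of \cite{BGKM,RDL} also assume fixed degrees. Without that assumption consensus can take exponential time \cite{BGKM}, and even on a randomly evolving sparse graph the walk need not approach the degree measure \cite{CSZ}. Mean-field predictions for temporal networks are given in \cite{MBP}. We know of no earlier proof of the consensus order for the classical model on a sparse random network with fluctuating degrees.
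\end{remark}

\paragraph{Notation.}
We take $N$ large. Constants $c,C>0$ may depend on the parameters and on fixed integers $k,q$. The symbol $\Lambda$ denotes a fixed power of $\log N$. All three may change from line to line. We put $r=\log^2N$ and $B=\{x:x>N/2\}$. The degree in $G_t$ is $d_t(x)$, and $a_t(x)=d_t(x)\vee1$. For a set $S$, the sums of weights and of degrees are $w(S)$ and $d(S)$, and $\partial S$ is its edge boundary. The law of a walker at time $t$, given the graph process, is $\mu_t$. We often use
\begin{equation}\label{basic}
w_x\asymp(N/x)^\gamma,\qquad W\asymp N,\qquad\pi_1\asymp N^{\gamma-1},\qquad cw_x/N\le p_{xy}\le w_x\pi_y,
\end{equation}
and the consequence that $o(N)$ vertices have total weight $o(N)$.

\section{Lower bounds}

The first bound is the isolated vertex argument of \cite{F}.

\begin{proposition}\label{isolated}
For some $c_0>0$, with high probability $\Tc\ge c_0\kappa^{-1}\log N$.
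\end{proposition}

\begin{proof}
Let $n_y$ count the updates of $y$ by this time. By Chebyshev's inequality, with high probability $\sum_y\pi_yn_y\le2c_0\log N$ and at least $N^{1-c_0}/3$ vertices $x\in B$ have $n_x=0$. Given the update times, such an $x$ is isolated throughout with probability
\[
\exp\Big(-w_x\sum_{y\ne x}\pi_y(1+n_y)\Big)\ge cN^{-Cc_0}.
\]
Two of these events share one edge variable, so their joint probability is $1+O(1/N)$ times the product. For small $c_0$, Chebyshev's inequality shows that the number of vertices isolated throughout diverges. With high probability both opinions occur among them.
\end{proof}

In the mean-field phase we prove the following. For fixed $k$, and $k$ independent walkers started uniformly, there is $C$ such that for every $s>0$
\begin{equation}\label{L}\tag{L}
\begin{split}
\p(\text{some pair meets by time }st_N)&\le Cs+o(1),\\
\p(\text{two different pairs meet by time }st_N)&\le Cs^2+o(1).
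\end{split}
\end{equation}
The first line gives $\E\Tc\ge ct_N$. The second is needed for the limit law.

\subsection{Fast updating}

Here $\alpha\le0$, so $\kappa\ge c$. Let $\cH_t$ be generated by the update times and the paths of the $k$ walkers up to time $t$. It does not reveal the graph, or the rings that cause no jump.

A vertex is \emph{active} if it has been occupied at or since its last update, counting time $0$ as an update. Write $A_t$ for the active set. Let $\ell_t(x)$ be the number of jumps out of $x$ plus the total time spent by walkers at $x$, both since its last update. Put $\ell_t=k+\sum_x\ell_t(x)$, so that $|A_t|\le\ell_t$.

A jump is \emph{new} if no walker has crossed that edge since it was last resampled. Every jump to an inactive vertex is new. A \emph{collision} is a new jump to an active vertex.

\begin{lemma}\label{newjump}
The $\cH_t$-intensity of new jumps to $y$ is at most $C\pi_y\ell_t^2$.
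\end{lemma}

\begin{proof}
Given the update times, the likelihood of the edge variables $\xi$ is
\[
\prod_{\text{jumps }z\to z'\text{ at times }s\le t}\frac{\xi_{zz'}(s)}{a_s(z)}\ \cdot\ \exp\Big(-\sum_{i=1}^k\int_0^t\one\{d_s(X^i_s)>0\}\,ds\Big).
\]
It is nonincreasing in every variable that has not been crossed. Consider a walker at $x$, and suppose that the current variable $\xi_{xy}$ has not been crossed. Then $\p(\xi_{xy}=1\mid\cH_t)\le p_{xy}\le w_x\pi_y$. The intensity of the jump is $\E[\xi_{xy}/a_t(x)\mid\cH_t]$, so we are done if $w_x\le C_0\ell_t^2$, where $C_0$ is a large constant.

Otherwise $|A_t|=o(N)$. Let $D$ count the current edges from $x$ to $B\setminus(A_t\cup\{y\})$, and condition on all other edge variables. Under the prior, $D$ is a Bernoulli sum with mean between $2cw_x$ and $w_x$. Its terms enter the likelihood only through the degree of $x$ since the last update of $x$. Compared with setting them all to zero, they multiply the likelihood by a factor between $(e(1+D))^{-\ell_t}$ and $1$. By Jensen's inequality this factor has prior mean at least $(e(1+w_x))^{-\ell_t}$. A Chernoff bound now shows that the posterior probability of $D<cw_x$ is at most
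\[
e^{-c'w_x}\big(e(1+w_x)\big)^{\ell_t}\le e^{-c'w_x/2},
\]
if $C_0$ is large. So $1/(1+D)$ has posterior mean at most $C/w_x$, and the intensity is at most $C\pi_y$.
\end{proof}

\begin{lemma}\label{collisions}
For a stopping time $\sigma$, the expected number of collisions in $(\sigma,\sigma+t]$ given $\cH_\sigma$ is at most $C\pi_1\ell_\sigma^4+Ct/N_*$.
\end{lemma}

\begin{proof}
Shift time so that $\sigma=0$, and condition on $\cH_\sigma$ throughout. An update of $x$ lowers $\ell^q$ by at least $\ell^{q-1}\ell(x)$. Hence $\ell^q$ has drift at most $C\ell^{q-1}-\kappa\ell^{q-1}(\ell-k)\le C-c\ell^q$, and
\begin{equation}\label{load}
\E\ell_t^q\le C+e^{-ct}\ell_0^q.
\end{equation}

From any state, $y$ becomes inactive within unit time with probability at least $c$. Indeed, ask that $y$ updates in both the first and the last third of the interval, that each walker at $y$ rings once in the middle third, and that there are no other rings. By Harris' inequality, $y$ then has a neighbour at all of these rings with probability at least $c$. So $y$ stays active for a further time $t$ with probability at most $Ce^{-ct}$.

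Decompose at the last activation of $y$. Cauchy--Schwarz, \eqref{load} and Lemma \ref{newjump} give
\[
\E[\ell_t^2;\,y\in A_t]\le Ce^{-ct}\ell_0^2\one\{y\in A_0\}+C\pi_y\int_0^te^{-c(t-s)}\,\E\ell_s^4\,ds.
\]
By Lemma \ref{newjump} again, multiplying by $C\pi_y$ and summing over $y$ bounds the rate of collisions. Integrate in $t$, using \eqref{load} and $1/N_*\le\pi_1$.
\end{proof}

\begin{proposition}\label{low-fast}
If $\alpha\le0$ then \eqref{L} holds.
\end{proposition}

\begin{proof}
With high probability the walkers start at distinct vertices. Initially make each walker a family of its own. The territory of a family consists of the vertices that its members have occupied at or since the last update of those vertices. Merge two families when their territories intersect. A jump that is not new stays within a territory, so only a collision can cause a merger, and it merges at most two families. Thus one meeting requires a collision, and meetings of two different pairs require two collisions.

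Apply Lemma \ref{collisions} at time $0$ and then at the first collision $\sigma$. In unit time $\ell$ increases by at most $k$ plus a Poisson$(k)$ variable. So \eqref{load} with large $q$ shows that $\pi_1\sup_{t\le N^2}\ell_t^4\to0$ in probability, and both lines of \eqref{L} follow.
\end{proof}

\subsection{Slow updating without giant component}

Now $\alpha>0$. In this subsection and the next we define \emph{good} graphs, which have stationary probability $1-O(N^{-10})$. Our time horizons contain $O(N^3)$ updates on average, so with high probability the graph is good throughout. In estimates for independent walkers we kill them when the graph first fails to be good, and set $\mu_t=0$ from then on.

To \emph{explore} a component we process its discovered vertices one at a time, revealing their edges to all undiscovered vertices. After $j$ steps, $D_j$ is the weight discovered and $s_j$ the weight processed. The exploration ends when $D_j=s_j$.

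Let $\beta+2\gamma<1$, and fix a real $q>2$ with $q\gamma<1$.

\begin{lemma}
With probability $1-O(N^{-10})$ the stationary graph is good, in the sense that its components satisfy $\sum_\sC w(\sC)^q\le CN$.
\end{lemma}

\begin{proof}
For $x=1,2,\dots$ in turn, explore the component of $x$ unless it has already been found. Let $U_x$ be its weight, or $0$ if it was already found. All undiscovered vertices have weight at most $w_x$. Choose $b,\theta>0$ with $\theta^{-1}(e^\theta-1)\sum_yw_y\pi_y\le1-b$. Then $\exp(\theta(D_j-(1-b)s_j)/w_x)$ is a supermartingale, so given the earlier explorations $\E e^{\theta bU_x/w_x}\le e^\theta$.

Thus the conditional means of the $U_x^q$ sum to at most $C\sum_xw_x^q\le CN$. Also every $U_x^q$ is at most $M=(rw_1)^q\le N^{1-c}$, except with probability $CNe^{-cr}$. Finally $\E\exp(\sum_x(U_x^q\wedge M)/M)\le e^{CN/M}$, and Markov's inequality finishes the proof.
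\end{proof}

\begin{proposition}\label{low-sub}
If $\alpha>0$ and $\beta+2\gamma<1$ then \eqref{L} holds. Moreover, from any initial graph and law $\mu_0$, the quantity $S_t=\sum_\sC\mu_t(\sC)^2$ satisfies
\begin{equation}\label{together}
\E S_t\le2e^{-c\kappa t}+C/N.
\end{equation}
\end{proposition}

\begin{proof}
Consider walkers in different components $\sC,\sC'$. To connect them, an update of $z$ must create edges from $z$ to both components, or to the other component if $z$ is occupied. Summing over $z$, this happens at rate at most $C\kappa w(\sC)w(\sC')/N$. On a good graph H\"older's inequality gives
\begin{equation}\label{holder}
\sum_\sC\mu_t(\sC)w(\sC)\le(CNS_t)^{1/q}.
\end{equation}

For independent walkers $X,Y$ with the same initial law put
\[
F=\one\{X,Y\text{ connected}\}+\tfrac\kappa8\one\{X=Y\}+\tfrac1{16}\one\{X=Y\text{ is isolated}\}.
\]
We bound the drift of $F$ in the three connected states.
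\begin{itemize}
\item If $X\ne Y$, an update of $X$ disconnects them with probability $1-O(N^{2/q-1})$, and they meet at rate at most $2$. The drift is at most $-\kappa/2+\kappa/4$.
\item If $X=Y$ is not isolated, they part at rate $2$ and become isolated at rate at most $2\kappa$. The drift is at most $-\kappa/4+\kappa/8$.
\item If $X=Y$ is isolated, the vertex gains an edge at rate at least $c\kappa$. The drift is at most $-c\kappa$.
\end{itemize}
So $f=\E F\ge\E S_t$ satisfies $f'\le-c\kappa f+C\kappa N^{-1}(Nf)^{2/q}$. Since $2/q<1$, this gives $f'\le-c\kappa f+C\kappa/N$, which proves \eqref{together}.

Now start two walkers in any two different components. Apply \eqref{holder} and \eqref{together} to each, and use H\"older's inequality. They become connected by time $t$ with probability at most
\begin{equation}\label{connect}
\frac{C\kappa}N\int_0^t\big(1+Ne^{-c\kappa s}\big)^{2/q}ds\le\frac{C\kappa t}N+CN^{2/q-1}.
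\end{equation}
Uniform walkers start in different components with high probability, so the first line of \eqref{L} follows.

Let $\sigma$ be the first time two of the $k$ walkers are connected. All connections made at $\sigma$ pass through the updating vertex. Connecting a third walker needs a further new edge to a further component, which costs a factor $O(N^{2/q-1})$ in the rate bound. So, up to an event of probability $o(1)$, only one pair is connected at $\sigma$ when $\sigma\le st_N$. Applying \eqref{connect} to the other pairs at time $\sigma$ gives the second line.
\end{proof}

\subsection{Slow updating with giant component}

Let $\alpha>0$ and $\beta+2\gamma>1$. Call a connected set $S$ \emph{narrow} if $w(S)\le\epsilon N$ and $|\partial S|<\delta w(S)$. Let $m(x)$ be the largest weight of a narrow set containing $x$, or $0$ if there is none.

Related expansion and mixing estimates are known for Erd\H os--R\'enyi giants \cite{BKW,FR} and for given degrees \cite{ARY}. We need tail bounds, and obtain them by Pete's device of turning a set with small boundary into a cluster \cite{P}.

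\begin{lemma}\label{geometry}
For suitable $\epsilon,\delta>0$ we have $\p(m(x)\ge s)\le Ce^{-cs}$ for all $x$ and $s$. With probability $1-O(N^{-10})$ the stationary graph $G$ is good, in the sense that:
\begin{enumerate}
\item $cw_x-r\le d(x)\le C(w_x+r)$ for all $x$, and each set $S$ spans at most $Cw(S)$ edges;
\item for every $z$, each component of $G-z$ of weight at most $r$ has at most $C$ edges to $z$;
\item no narrow set has weight above $r$;
\item some component has weight above $\epsilon N$, and $|\partial S|\ge\delta N$ whenever $S,S'$ are disjoint connected sets of weight above $\epsilon N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The degree estimates are Chernoff bounds. For $C\ge e^2$, a set $S$ of $j$ vertices spans more than $Cw(S)$ edges with probability at most $(w(S)/eW)^{Cw(S)}\le(j/eN)^{Cw_Nj}$. There are at most $(eN/j)^j$ such sets, which gives (i). Given $G-z$, the number of edges in (ii) exceeds $C$ with probability at most $(r\pi_1)^C$, which gives (ii).

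Form $G'$ by deleting each edge of $G$ independently with probability $\eta$. By supercriticality there are $M,b>0$ with $\sum_{w_y\le M}w_y\pi_y\ge1+3b$. Suppose we process $z$ in $G'$ when weight at most $3\epsilon N$ has been discovered. Counting only undiscovered $y$ with $w_y\le M$, we get
\[
\E\big[e^{-\theta(D_{j+1}-D_j)}\mid\text{past}\big]\le\exp\Big(-(1-\eta)\sum_yp_{zy}(1-e^{-\theta w_y})\Big)\le e^{-\theta(1+2b)w_z},
\]
provided $\epsilon,\theta,\eta_0$ are small and $\eta\le\eta_0$. The maximal inequality for supermartingales gives, in this range,
\begin{equation}\label{frontier}
\p\big(\exists j:\ s_j\ge s,\ D_j\le(1+b)s_j\big)\le e^{-\theta bs}.
\end{equation}
We draw two conclusions, with constants independent of $\eta\le\eta_0$.

First, the component of $x$ in $G'$ has weight in $[s,\epsilon N]$ with probability at most $e^{-cs}$.

Second, the probability that (i) holds and $G'$ has two components of weight above $\epsilon N$ is at most $e^{-cN}$. To see this, explore from two given vertices in turn, stopping each exploration once it has discovered weight above $\epsilon N$. By (i) the overshoot is $o(N)$. By \eqref{frontier}, outside probability $e^{-cN}$ each leaves unprocessed weight at least $cN$, hence at least $cN$ unprocessed vertices. The edges between these two sets are unrevealed, and all are absent with probability at most $e^{-cN}$. Sum over the two starting vertices.

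Suppose $G$ has a narrow set containing $x$ of weight in $[s,2s]$. It is a component of $G'$ with conditional probability at least $\eta^{2\delta s}(1-\eta)^{Cs}$, since it suffices to delete its boundary and keep a spanning tree. In the same way, sets $S,S'$ violating (iv) lie in different components of $G'$, and stay connected, with probability at least $\eta^{\delta N}(1-\eta)^N$. Choose $\eta$ and then $\delta$ so small that these factors cost at most half of the two exponents above. Summing over dyadic $s$ gives the tail of $m(x)$ and (iii), and we also get the second part of (iv).

Finally apply \eqref{frontier} with $\eta=0$, starting from the set $\{1,\dots,\lceil r\rceil\}$. Outside probability $e^{-cr}$ the components of these vertices have total weight above $\epsilon N$. A component of weight at most $\epsilon N$ is narrow, so by (iii) one of them has weight above $\epsilon N$.
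\end{proof}

We record some properties of a good graph. It has one \emph{giant} component, with $\Theta(N)$ vertices and edges. All others are \emph{small}, of weight at most $r$. Also $w_x/\Lambda\le a(x)\le\Lambda w_x$. By (i),
\begin{equation}\label{expand}
|\partial S|\ge c\,d(S)\quad\text{if $S$ is connected, not narrow, and }w(S)\le\epsilon N.
\end{equation}

Let $\varpi$ be the probability measure on the giant proportional to degree, and let $P^G_t$ be the kernel of the walk on the static graph $G$. In the giant, $|\partial S|/(d(S)d(S^c))$ is minimised by a cut with both sides connected. This is because every cut is a disjoint union of such cuts, and any pair it separates is separated by one of them. So (i), (iii), (iv) and \eqref{expand} give conductance at least $1/\Lambda$. By Cheeger's inequality the spectral gap is at least $1/\Lambda$. Hence there is a fixed power $L$ of $\log N$ such that
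\begin{equation}\label{staticmix}
|P^G_L(x,y)/\varpi(y)-1|\le1/N\quad\text{for $x,y$ in the giant.}
\end{equation}

For $x$ in the giant, let $\chi(x)$ count the vertices $z$ such that $z=x$ or the component of $x$ in $G-z$ has weight at most $r$. By (ii), such a component is narrow or has weight at most $C/\delta$. Take a connected set of $O(1+m(x))$ vertices that contains $x$ and has weight above $C/\delta+m(x)$. It must contain every such $z$, so
\begin{equation}\label{chi}
\chi(x)\le C(1+m(x))\le\Lambda.
\end{equation}

Next we compare the walker with a static walk over an interval $[s,t]$ of length at most $2L$. Let $\bar d(x)$ count the vertices adjacent to $x$ at some time in the interval. At each ring, the \emph{cautious walker} chooses one of these uniformly, staying put if there are none. It jumps if that edge is present throughout $[s,t]$, and is killed otherwise. Given the graph process, its path law is dominated by that of the true walker, and by those of the static walks on $G_s$ and on $G_t$. So all of them can be coupled to agree until it is killed.

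Write $P$ and $P^\circ$ for the true and cautious kernels from $s$ to $t$, and $P^\dagger=P-P^\circ\ge0$. Put
\[
v(x)=\frac{\sum_ya_s(y)P(y,x)}{a_t(x)},\qquad v^\dagger(x)=\frac{\sum_ya_s(y)P^\dagger(y,x)}{a_t(x)}.
\]

\begin{lemma}\label{freeze}
\emph{(a)} Given a good $G_s$ and a path of the static walk on $G_s$ with $n$ rings, the cautious walker is killed with probability at most $n\kappa\Lambda$. So each row sum of $P^\dagger$ has conditional mean at most $\kappa\Lambda$.

\emph{(b)} Let $\alpha\le1$ and let the graph be stationary. Let $\cE$ be the event that it is good throughout $[s,t]$. For fixed $q\ge1$ and all $x$,
\[
\E[v(x)^q;\cE]\le1+\kappa\Lambda,\qquad\E[v^\dagger(x);\cE]\le\kappa\Lambda.
\]
\end{lemma}

\begin{proof}
(a) The static path is independent of the updates. An edge that it uses is resampled with probability at most $4\kappa L$. Apart from this, a ring at $x$ kills with probability at most $(\bar d(x)-d_s(x))/a_s(x)$. This has mean at most $4\kappa Lw_x/a_s(x)\le\kappa\Lambda$.

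(b) Between updates, the ratio of a measure carried by the walk to $a$ solves the backward equation of the walk. At an update it is multiplied by the old value of $a$ over the new one. Hence $v(x)$ is the mean, given the graph process, of
\[
Z=\prod_{\text{update times }t'\in(s,t]}\frac{a_{t'-}(\tilde X_{t'})}{a_{t'}(\tilde X_{t'})},
\]
where $\tilde X$ is a walker run backwards in time from $(x,t)$.

The reversed graph process has the original law. While it is good, an update of the walker's vertex $y$ multiplies $Z^q$ by at most $\Lambda$. Other updates raise the degree of $y$ at rate at most $\kappa w_y$, and each multiplies $Z^q$ by at most $1+2^q/a(y)$. The remaining updates do not increase $Z$. So $\E[Z^q;\cE]\le e^{\kappa\Lambda L}$, and Jensen's inequality gives the first bound.

The kernel $P^\circ$ is reversible with respect to $\bar a=\bar d\vee1\ge a_t$. Therefore
\[
v(x)-v^\dagger(x)\ge\sum_yP^\circ(x,y)\frac{a_s(y)}{\bar a(y)}.
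\]
The right side is at most $1$. By the estimates in (a), its mean given a good $G_s$ is at least $1-\kappa\Lambda$. Subtract this from the first bound with $q=1$, and use $\p(\cE^c)\le\kappa$.
\end{proof}

We can now show that the changing degrees do not concentrate the walker.

\begin{lemma}\label{spread}
Let $0<\alpha\le1$ and let $\mu_0$ be uniform. For each fixed $\zeta>0$, uniformly in $t$:
\begin{enumerate}
\item $\mu_t(x)\le N^{\zeta-1}a_t(x)$ for all $x$, with probability $1-O(N^{-10})$;
\item two independent walkers enter a common small component at mean rate at most $\kappa\Lambda/N$;
\item $\E\sum_{x\in\text{giant}}\mu_t(x)^2$ is at most $C/N_*$ if $t\ge L$, and at most $\Lambda/N_*$ if $t<L$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an integer $q\ge1$ define
\[
\Phi_q=\sum_x\frac{\mu_t(x)^q}{a_t(x)^{q-1}},\qquad\Gamma_q=\sum_{x\in\text{giant}}\frac{\mu_t(x)^q}{a_t(x)^{q-1}},\qquad S_q=\sum_{\sC\text{ small}}\mu_t(\sC)^q.
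\]
A star denotes the supremum over $t$ of the expectation. All these quantities are at most $1$, and $\Phi_q\le\Gamma_q+S_q$. Let $q\ge2$.

\emph{The giant.} For $t<L$ we have $\mu_t\le va_t/N$. So Lemma \ref{freeze}(b) gives $\E\Gamma_q\le\Lambda N^{1-q}$, and also the second part of (iii). For $t\ge L$ put $s=t-L$. On $\cE$, domination by the static walk on $G_t$ and \eqref{staticmix} give
\begin{equation}\label{split}
\mu_t\le Ca_t/N+\mu_sP^\dagger\quad\text{on the giant of }G_t.
\end{equation}
By H\"older's inequality,
\[
\sum_x\frac{(\mu_sP^\dagger)(x)^q}{a_t(x)^{q-1}}\le\big(\max_xv^\dagger(x)\big)^{q-1}\sum_y\frac{\mu_s(y)^q}{a_s(y)^{q-1}}\sum_xP^\dagger(y,x).
\]
The left side is at most $1$. By Lemma \ref{freeze}(b) with a large exponent, the event that $\cE$ holds and $\max v^\dagger>N^{\alpha/(3q)}$ has probability $O(N^{-q})$. Lemma \ref{freeze}(a) then gives
\begin{equation}\label{giantrec}
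\Gamma_q^*\le\Lambda N^{1-q}+N^{-\alpha/2}\Phi_q^*.
\end{equation}

\emph{The small components.} The mean $\E S_q$ is the probability that $q$ independent walkers are alive and share a small component. They leave this state at rate at least $c\kappa$, because an update of the first walker's vertex joins it to the giant with probability at least $c$.

They can enter the state only at an update of some vertex $z$. Call $\{z\}$ and the components of $G-z$ \emph{pieces}. The pieces containing walkers must have weight at most $r$. So they have at most $\Lambda$ vertices, each of degree at most $\Lambda$. There are two cases.

If the walkers are all in one piece, that piece lies in the giant. As $z$ varies, a vertex $x$ lies in at most $\chi(x)\le\Lambda$ such pieces. This case has rate at most $\kappa\Lambda\Gamma_q$.

Otherwise let $x$ be an occupied vertex maximising $\mu_t$, and let $y$ be an occupied vertex in another piece. The update puts $x$ and $y$ in one small component. That component admits at most $\Lambda$ such placements of the walkers, each of probability at most $\mu_t(x)^{q-1}\mu_t(y)$. For given $x,y$ the update must create two edges between pieces of weight at most $r$, or one if $z\in\{x,y\}$. Summed over $z$, this has rate at most $\kappa\Lambda/N$. So this case has rate at most $\kappa\Lambda\Phi_{q-1}/N$.

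Initially $S_q\le\Lambda N^{1-q}$. Comparing the rates of entry and exit gives
\begin{equation}\label{smallrec}
S_q^*\le\Lambda\big(N^{1-q}+\Gamma_q^*+\Phi_{q-1}^*/N\big).
\end{equation}

\emph{Conclusion.} Since $\Lambda N^{-\alpha/2}\to0$, induction on $q$ in \eqref{giantrec} and \eqref{smallrec} gives $\Phi_q^*\le\Lambda N^{1-q}$. Markov's inequality with large $q$ gives (i). The entry rate for $q=2$ gives (ii).

For (iii), use \eqref{split} and apply (i) at time $s$, so that $\mu_sP^\dagger\le N^{\zeta-1}a_tv^\dagger$. By Cauchy--Schwarz and Lemma \ref{freeze}(b), $\E[v^\dagger(x)^2;\cE]\le\Lambda\sqrt\kappa$. Since $\E a_t(x)^2\le Cw_x^2$, the sum in (iii) has mean at most $(C+\Lambda N^{2\zeta-\alpha/2})/N_*$. Take $\zeta<\alpha/4$.
\end{proof}

\begin{proposition}\label{low-super}
If $0<\alpha<\alpha_*$ and $\beta+2\gamma>1$ then \eqref{L} holds.
\end{proposition}

\begin{proof}
Two walkers that meet are still together at the next integer time with probability at least $e^{-2}$. They start in a common small component with probability $o(1)$. So parts (ii) and (iii) of Lemma \ref{spread} give the first line of \eqref{L}.

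For the second line, say walkers $1$ and $2$ meet first. Let $\sigma$ be their meeting time, restrict to $\sigma\le sN_*$, and put $b_N=\kappa^{-1}\log^3N$. We use Lemma \ref{mixing}, whose proof does not rely on \eqref{L}. Given the past at $\sigma$, the law of the system at $\sigma+b_N$ is within $o(1)$ of its law at time $b_N$. By the first line, a meeting in $[\sigma+b_N,\sigma+sN_*]$ has conditional probability at most $Cs+o(1)$.

It remains to show that walker $3$ meets another walker $j$ during $[\sigma,\sigma+b_N]$ with probability $o(1)$. Given the graph process, walker $3$ is independent of $\sigma$ and $X^j$. By Lemma \ref{spread}(i), the probability is at most
\[
o(1)+N^\zeta\Lambda\,\E\sum_{n\in\mathbb N\cap[\sigma,\sigma+b_N+1]}\pi_{X^j_n}.
\]
For $n\ge\sigma+L$, couple with the static walk on $G_{n-L}$. Then \eqref{staticmix} and Lemma \ref{freeze}(a) bound the conditional mean of $\pi_{X^j_n}$ by $\Lambda/N_*+\kappa\Lambda\pi_1$. The earlier terms are at most $\pi_1$ each. The total is at most $o(1)+N^\zeta\Lambda(N^\alpha/N_*+\pi_1)$, which vanishes for small $\zeta$.
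\end{proof}

\section{Upper bounds}

All upper bounds come from a drift estimate for at most $r$ walkers. We build the coalescing system from the vertex clocks of the voter model. Let $T_j$ be the first time at which $K_t<j$.

\begin{lemma}\label{drift}
Suppose there are $h>0$ and a set of \emph{favourable} graphs, of stationary probability at least $0.98$, with the following property. From any favourable graph and any $k$ occupied vertices, $2\le k\le r$,
\begin{equation}\label{loss}
\E[k-K_h]\ge ck\min(1,kh/t_N).
\end{equation}
Then from any initial graph and any occupied set, for $2\le j\le N$,
\begin{equation}\label{U}\tag{U}
\E T_j\le C\Big((h+1/\kappa)\log N+\frac{t_N}j+\frac{t_N}{\log N}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Split larger sets of walkers into groups of size comparable to $r$, and count only mergers within groups. Then for every $k\ge2$ the expected loss is at least
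\[
g(k)=ck\min(1,kh/t_N,rh/t_N).
\]
Put $f(k)=\sum_{i=2}^k1/g(i\vee j)$. As $g$ increases, $f(K)$ falls by at least $1$ on average over any window of length $h$ that starts with a favourable graph and $K\ge j$. So the expected number of these windows is at most $f(N)$.

Let $n=\lceil4f(N)\rceil$ and suppose the graph is stationary, with walker positions that may depend on it. By Markov's inequality, at least half of the first $n$ windows start favourably with probability at least $0.96$. Hence $\p(T_j>nh)\le0.04+1/2$.

From any initial graph, all vertices update within time $2\kappa^{-1}\log N$ with probability at least $1-1/N$, and the graph is then stationary. Repeating the attempt gives $\E T_j\le C(nh+\kappa^{-1}\log N)$. Summing the series for $f(N)$ gives \eqref{U}.
\end{proof}

Taking $j=2$ in \eqref{U} bounds $\E\Tc$. The case of large $j$ is used for the limit law.

\subsection{Without giant component}

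\begin{proposition}\label{up-direct}
In the first two cases of Theorem \ref{main}, \eqref{U} holds with $h\le2$.
\end{proposition}

\begin{proof}
All graphs will be favourable. Say that $x$ \emph{leaps} to $y$ if $x$ updates in $[0,1/2]$, its clock first rings in $[1/2,1]$ and selects $y$, and the clock of $y$ is silent in $[0,1]$. At that ring the edges of $x$ are independent of $G_0$. By Jensen's inequality and \eqref{basic},
\begin{equation}\label{leap}
\p(x\text{ leaps to }y)\ge c(\kappa\wedge1)\frac{p_{xy}}{1+w_x}\ge\frac{c(\kappa\wedge1)}N.
\end{equation}
Each leap between initially occupied vertices removes a walker. So $\E[k-K_1]\ge c(\kappa\wedge1)k^2/N$. This is \eqref{loss} in the subcritical case with $\alpha>0$.

Now let $\alpha\le0$. Take $x\ne x'$ and targets $y,y'\notin\{x,x'\}$, possibly equal. Both leaps occur with probability at least $c$ times the product of the middle terms in \eqref{leap}, by convexity of $(a,b)\mapsto1/(ab)$. So the number $M$ of walkers that leap to unoccupied vertices of $B$ has $\E M(M-1)\ge ck^2$. The number $A$ of occupied vertices of $B$ at time $1$ is at least $M-(k-K_1)$. Hence
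\begin{equation}\label{inB}
\E A(A-1)\ge ck^2-2k\,\E[k-K_1].
\end{equation}

In the next unit of time, let $n_y$ of these $A$ walkers leap to $y\notin B$. Two given walkers do so with probability at least $c\pi_y^2$. Three do so with probability at most $C\pi_y^3$, since three resampled edges are needed. We have $(n-1)^+\ge\binom n2-\binom n3$ and $k\pi_1\to0$. Therefore
\[
\E[K_1-K_2]\ge\sum_{y\notin B}\E(n_y-1)^+\ge c\,\E A(A-1)/N_*.
\]
With \eqref{inB} this gives $\E[k-K_2]\ge ck^2/N_*$.
\end{proof}

\subsection{With giant component}

Let $\alpha>0$ and $\beta+2\gamma>1$. We measure the traps in a graph by
\[
H=1+\frac1N\sum_xd(x)m(x).
\]
If $m(x)>0$ then $m(x)\ge w_x$. So Lemma \ref{geometry} and Cauchy--Schwarz give $\E(d(x)m(x))^3\le Cw_x^3e^{-cw_x}\le C$, and hence $\E H^3\le C$.

\begin{lemma}\label{staticmeet}
Fix $R$. On a static good graph with $H\le R$, start $k$ independent walkers in the giant, where $2\le k\le r$. Some two meet by time $2L$ with probability at least $c_Rk^2L/N_*$.
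\end{lemma}

\begin{proof}
We first bound return probabilities by a level set argument in the manner of \cite{LMS}. Fix $x$ in the giant, and let $g(y)$ be the mean hitting time of $x$ from $y$. Every $y\ne x$ has a neighbour with smaller $g$, so each set $S=\{g\le\lambda\}$, $\lambda\ge0$, is connected and contains $x$. The increments of $g$ across $\partial S$ are positive and sum to $d(S^c)\le CN$. Raising $\lambda$ by $2CN/|\partial S|$ therefore adds at least $|\partial S|/2$ to $d(S)$.

Repeat this from $\lambda=0$ until $w(S)>\epsilon N$. At most $Cm(x)$ steps start from a narrow set. By \eqref{expand}, every other step multiplies $d(S)$ by at least $1+c$ and costs at most $CN/d(S)$. So $g\le\lambda_0:=CN(m(x)+1/d(x))$ on a set of $\varpi$-measure at least $c$.

The Dirichlet form of $g$ equals $\varpi(g)$. The Poincar\'e inequality thus gives $(\varpi(g)-\lambda_0)_+^2\le\Lambda\varpi(g)$, and so $\varpi(g)\le2\lambda_0+\Lambda$. By the standard identity for stationary hitting times \cite[Chapter 2]{AF},
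\begin{equation}\label{green}
\int_0^\infty\big(P^G_t(x,x)-\varpi(x)\big)dt=\varpi(x)\varpi(g)\le C(1+d(x)m(x)).
\end{equation}

Let $V$ be the set of $x$ in the giant with $d(x)m(x)\le CR$. For large $C$ it has at least $cN$ vertices. It contains every vertex of weight at least $r^2$, and these have $d(x)\ge cw_x$. Using the first fact for $\gamma<1/2$ and the second for $\gamma\ge1/2$, we get $\sum_{x\in V}\varpi(x)^2\ge c/N_*$.

By \eqref{staticmix}, at the cost of a constant factor we may assume that the walkers have law $\varpi$ at time $L$. Let $J_{ij}$ be the time that walkers $i,j$ spend together in $V$ during $[L,2L]$. Then $\E J_{12}=L\sum_V\varpi(x)^2$, and
\[
\E J_{12}^2\le2L\int_0^L\sum_{x,y\in V}\big(\varpi(x)P^G_t(x,y)\big)^2dt\le4L\sum_{x\in V}\varpi(x)^2\int_0^LP^G_{2t}(x,x)\,dt\le C_R\E J_{12}.
\]
The middle step restricts by symmetry to $d(y)\le d(x)$, where $P^G_t(x,y)\le P^G_t(y,x)$. The last step is \eqref{green}.

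For different pairs, $\E[J_{12}J_{ij}]\le L(\max\varpi)\,\E J_{12}$, and $k^2L\max\varpi\to0$. So $J=\sum_{i<j}J_{ij}$ has $\E J^2\le C_R\E J$, whence $\p(J>0)\ge c_R\E J$.
\end{proof}

We also need the walkers to spend time in the giant together. By \eqref{staticmix} and Lemma \ref{freeze}(a), for any initial state and $t\ge L$,
\begin{equation}\label{flat}
\E\big\|\mu_t\one_{\rm giant}-\mu_t(\text{giant})\,\varpi_t\big\|_1\le\kappa\Lambda+C/N.
\end{equation}

\begin{lemma}\label{bothgiant}
There are constants $R,C_3$ and a set of favourable graphs, of stationary probability at least $0.98$, with the following property. Put $h=C_3/\kappa$. From a favourable graph and any positions of two independent walkers,
\[
\int_L^h\p\big(\text{both are in the giant at time }t,\ G_t\text{ is good},\ H_t\le R\big)\,dt\ge ch.
\]
\end{lemma}

\begin{proof}
Let $C_2=100\sup_N\E H^3$. Call a graph favourable if, starting from it, $\int_0^h\E H_t^3\,dt\le C_2h$ and the graph is good throughout $[0,h]$ with probability at least $1-1/N$. By Markov's inequality these graphs have probability at least $0.98$, whatever the constant $C_3$.

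Let $j_t$ count the walkers in the giant. If a walker is outside, an update of its vertex increases $j_t$ with probability at least some $c_1>0$. A walker at $x$ in the giant is cut off at rate at most $\kappa\chi(x)$. By \eqref{chi}, \eqref{flat} and conditional independence, we may replace $\chi(x)$ inside expectations by its average $\varpi_t(\chi)\le C_1H_t$, with error $o(1)$.

Put $b=1+C_1R/c_1$, and let $F(0)=0$, $F(1)=1$, $F(2)=1+b$. Apart from the killing, whose total effect is $O(1/N)$,
\begin{align*}
\frac1\kappa\frac d{dt}\E F(j_t)&\ge c_1\p(j_t=0)+\E[c_1b-C_1H_t;\,j_t=1]-2C_1(1+b)\E[H_t;\,j_t=2]-o(1)\\
&\ge c_1-C_R\,\p(j_t=2,\ H_t\le R)-\frac CR\E H_t^3-o(1).
\end{align*}
Here $C$ does not depend on $R$, and we used $RH\one\{H>R\}\le H^3/R$. Choose $R$ with $CC_2/R\le c_1/4$, and then $C_3\ge4(1+b)/c_1$. Integrating over $[L,h]$ proves the claim.
\end{proof}

\begin{proposition}\label{up-giant}
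If $\alpha>0$ and $\beta+2\gamma>1$ then \eqref{U} holds with $h=O(1/\kappa)$.
\end{proposition}

\begin{proof}
Take $R,h$ and a favourable graph from Lemma \ref{bothgiant}. Realise $k\le r$ coalescing walkers from independent ones, discarding the higher index at each meeting. Let $A_t$ count the survivors in the giant, and put $\Delta=\E[k-K_{h+2L}]$. Let $\cE_t$ be the event that $G_t$ is good and $H_t\le R$.

On $\cE_t$, couple the survivors with static walks over $[t,t+2L]$. The static walks have at most $r^2L$ rings, except with probability $O(N^{-10})$. Given such paths, the coupling succeeds with probability $1-o(1)$ by Lemma \ref{freeze}(a). So Lemma \ref{staticmeet} gives
\[
\E[K_t-K_{t+2L}]\ge\frac{cL}{N_*}\E[A_t(A_t-1);\cE_t].
\]
The integral of the left side over $[L,h]$ is at most $2L\Delta$. Each discarded walker spoils at most $2k$ ordered pairs. Lemma \ref{bothgiant} therefore gives
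\[
\Delta\ge\frac c{N_*}\big(c'k^2h-2kh\Delta\big).
\]
Hence $\Delta\ge ck\min(1,kh/N_*)$, and Lemma \ref{drift} applies with windows of length $h+2L$.
\end{proof}

\section{The limit law}\label{sec-limit}

We now work in the mean-field phase. The remaining ingredient is that the system forgets its initial state before walkers meet.

\begin{lemma}\label{mixing}
Fix $k$. There is $b_N=o(t_N)$ such that the laws at time $b_N$ of the graph and $k$ independent walkers, from any two initial states, have total variation distance $o(1)$. For $\alpha\le0$ we may take $b_N=\log^3N$, with distance $O(N^{-5})$. In the supercritical case with $\alpha>0$ we may take $b_N=\kappa^{-1}\log^3N$.
\end{lemma}

\begin{proof}
Use the same updates and new edge variables in both copies. After time $2\kappa^{-1}\log N$ the graphs are equal and stationary, except with probability $1/N$. It remains to couple the walkers.

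\emph{Fast updating.} Let $S$ be the set of vertices occupied in either copy. Ask that every vertex of $S$ updates in each interval $[i-1,i-\frac12]$ for $1\le i\le k+1$. Ask also that walker $i$ rings exactly once in $[0,k+1]$, at a time in $[i-\frac12,i]$. This has probability at least $c$.

Given such clocks, the $k$ jumps and $G_{k+1}$ depend on disjoint sets of edge variables, so they are independent. As in \eqref{leap}, each jump lands on any given vertex outside $S$ with probability at least $c/N$. So the two laws at time $k+1$ have a common part of mass at least $c$. We can make $c\log^2N$ such attempts in time $\log^3N$.

\emph{Slow updating with a giant.} It suffices to couple one walker from each copy in a common graph process. Let $\mu_t,\mu'_t$ be their conditional laws. By \eqref{flat}, for $t\ge L$,
\[
\E\sum_x\mu_t(x)\wedge\mu'_t(x)\ge\E[\mu_t(\text{giant})\mu'_t(\text{giant})]-o(1).
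\]
By Lemma \ref{bothgiant} this is at least $c$ for some $t\le h$. So an attempt of length $C\kappa^{-1}\log N$ succeeds with probability at least $c$ from any state, and we repeat it.

\emph{Slow updating without a giant.} Again consider two starting points in a common graph process. Release $n$ red walkers from one and $n$ blue walkers from the other, all independent, with $n$ fixed. At integer times, match pairs of unmatched walkers of different colours that share a vertex. Let $M_t$ count the unmatched red walkers. Letting each matched blue walker follow its partner preserves its conditional law. Hence
\[
\E\|\mu_t-\mu'_t\|_{\rm TV}\le\E M_t/n.
\]

Fix $s>0$. For $\kappa^{-1}\log N\le t\le sN/\kappa$, \eqref{together} shows that walkers of the same colour occupy distinct vertices with probability $1-o(1)$. On that event, a given unmatched red walker jumps onto a given motionless blue one in the next unit of time with probability at least $c\kappa/N$, as in \eqref{leap}. Since $\kappa\to0$, we may also require that no other red vertex updates, which makes these events disjoint. So
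\[
\E M_{t+1}\le\E M_t-\frac{c\kappa}N\big((\E M_t)^2-o(1)\big),
\]
with $c$ independent of $n$. At time $sN/\kappa$ this gives $\E M_t\le1+C/s$. As $n$ is arbitrary, the distance tends to zero for every $s>0$. Let $s\to0$ slowly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
By \eqref{L} and \eqref{U}, $\tm\asymp t_N$. Measure time in units of $\tm$. Since \eqref{U} holds from every state, $\Tm$ and $\Tc$ have uniform exponential tails. By Lemma \ref{mixing}, the bounds \eqref{L} hold for any fixed time interval of length $s$, not only for $[0,s]$.

Let $F_k(s)$ be the probability that no two of $k$ uniformly started independent walkers meet by time $s$. With high probability there is no meeting in a given interval of length $o(1)$. So Lemma \ref{mixing} gives $F_k(s+s')=F_k(s)F_k(s')+o(1)$, and every subsequential limit has the form $e^{-\lambda_ks}$. Our unit of time forces $\lambda_2=1$. Inclusion--exclusion and \eqref{L} give
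\[
1-e^{-\lambda_ks}=\binom k2(1-e^{-s})+O(s^2),
\]
so $\lambda_k=\binom k2$.

Cover a bounded time range by $O(1/s)$ overlapping intervals of length $s$, apply the second line of \eqref{L}, and let $s\to0$. With high probability, no two different pairs meet within time $o(1)$ of each other. So after the first merger the $k-1$ survivors mix before they meet again. By induction, the number of coalescing walkers from $k$ uniform vertices converges to Kingman's process $\mathsf K^{(k)}$ started from $k$.

Now occupy every vertex. Monotonicity in the occupied set gives
\[
\limsup_N\p(K_s\le j)\le\lim_k\p(\mathsf K^{(k)}_s\le j)=\p(\mathsf K_s\le j).
\]
Conversely, fix $0<s_0<s$. By \eqref{U}, $\lim_k\limsup_N\p(K_{s_0}>k)=0$. If $K_{s_0}\le k$, then one mixing time later the occupied set is contained in the positions of $k$ independent walkers. By Lemma \ref{mixing} these can be coupled with $k$ uniformly started walkers, which with high probability have not yet met. Hence $\liminf_N\p(K_s\le j)\ge\p(\mathsf K_{s-s_0}\le j)$. Letting $s_0\downarrow0$ proves $K_s\Rightarrow\mathsf K_s$. Lemma \ref{duality} gives the limit law of $\Tc$, and the exponential tails give convergence of means.

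In the fourth case of Theorem \ref{main}, Proposition \ref{isolated} gives $\Tc\ge c\,\E\Tc$ with high probability. Any scaling with limit $\tau_u>0$ would be $O(\E\Tc)$ by Markov's inequality, so its limit would be bounded away from zero. But $\p(\tau_u\le s)>0$ for every $s>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{constant}]
Let $\bar\pi_y$ be the probability vector proportional to $w_y/\rho_y$, and put $\lambda=2\sum_y\rho_y\bar\pi_y^2\asymp1/N_*$. By Theorem \ref{limit} and the exponential tails of $\Tm$, it suffices to show that $\lambda\Tm$ converges to a standard exponential variable. Put $t=\log^6N$. We claim that
\begin{equation}\label{shorttime}
\p(\Tm\le s)=\lambda s+o(\lambda t)\quad\text{uniformly for }s\le t.
\end{equation}

Consider first walkers that see an independent stationary graph at every ring. They are independent Markov chains with rates $Q(x,y)=\E[\one\{x\sim y\}/a(x)]$. We have $c/N\le Q(x,y)\le C\pi_y$, and the total rate out of $x$ is $(1+o(1))\rho_x$. For bounded $w_x$, Poisson approximation gives $Q(x,y)\sim\rho_x\pi_y$ uniformly in $y\ne x$.

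From a uniform start their law satisfies $\nu_s\le C\pi$. Vertices of large weight therefore carry little mass, and
\[
\frac d{ds}\nu_s(y)=-\rho_y\nu_s(y)+\pi_y\sum_x\rho_x\nu_s(x)+o(\pi_y).
\]
Since $Q\ge c/N$, the chain mixes in time $O(1)$, so the last sum is asymptotically constant. Solving and normalising gives $\nu_s(y)\sim\bar\pi_y$ uniformly as $s,N\to\infty$. The mean rate of meetings, $2\sum_{x\ne y}\nu_s(x)Q(x,y)\nu_s(y)$, is thus asymptotic to $\lambda$, and it is always $O(\lambda)$. Each meeting is followed by $O(t\pi_1)=o(1)$ others on average before time $t$. So these walkers satisfy \eqref{shorttime}.

The true walkers can be coupled to them unless some vertex fails to update between two consecutive rings in $[0,t]$. That event depends only on the clocks, and has probability at most $N^{\alpha/2}$. Discard the events, of probability $O(N^{-5})$, that there are more than $rt$ rings or that some degree is below $cw_x-r$ at a ring. Given the clocks and the earlier moves, an uncrossed edge is present with probability at most $p_{xy}$, by the monotonicity used in Lemma \ref{newjump}. So in either system a ring produces a new jump to $y$, outside the discarded events, with probability at most $\Lambda\pi_y$. A meeting requires two arrivals at one vertex, each a new jump or a starting point. It therefore has probability at most $\Lambda/N_*$ given the clocks. The two meeting probabilities differ by at most $N^{\alpha/2}\Lambda/N_*+O(N^{-5})$, which proves \eqref{shorttime}.

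Finally cut time into blocks of length $t$, and apply Lemma \ref{mixing} and \eqref{shorttime}. A meeting in the first $\log^3N$ time units of a given block has probability $o(\lambda t)$. Whatever the past before the block, a meeting in the rest of it has probability $(1+o(1))\lambda t$. The exponential limit follows.
\end{proof}

\end{document}
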